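# A short proof of weak sequential stability for compressible Navier–Stokes–Fokker–Planck systems with variable viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Lu and Süli proved that dissipative weak solutions of the compressible FENE bead-spring model are weakly sequentially stable when the viscosities depend on the polymer number density. We give a short, complete proof. It uses no Bogovskiĭ operator, no higher integrability of the density, no Coifman–Meyer commutator estimate and no weighted compactness theorem. Nor does it need to know in advance that the limit density is a renormalized solution. The proof allows merely continuous viscosities and a larger range of exponents.

## 1. Introduction

### 1.1 The system

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, which is the regularity used in [FLS]. Put $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. Let $D=D_1\times\dots\times D_K$, where the $D_i\subset\mathbb R^3$ are open balls centred at $0$.

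The spring potentials $U_i\ge0$ are smooth. Both $U_i$ and $U_i'$ are always evaluated at $|q_i|^2/2$, with $q_i\in D_i$. The Maxwellian $M$ is the probability density on $D$ proportional to $\exp(-\sum_iU_i)$. The viscosities $\mu^S,\mu^B$ are continuous on $[0,\infty)$. We assume, for some $c,C>0$ and $\omega\in\mathbb R$,

$$
U_i'\ge \frac{c}{\operatorname{dist}(q_i,\partial D_i)},\qquad c(1+\eta)^\omega\le\mu^S(\eta)\le C(1+\eta)^\omega,\qquad 0\le\mu^B(\eta)\le C(1+\eta)^\omega. \tag{1}
$$

These are among the hypotheses of [FLS]. Fix constants $a,k,\delta,\varepsilon,\lambda>0$, a symmetric positive definite matrix $(A_{ij})$ with least eigenvalue $A_0$, and a force $f\in L^\infty(Q)$.

The unknowns are $\rho(t,x)$, $u(t,x)$, $\psi(t,x,q)$ and $\eta=\int_D\psi\,\mathrm dq$. Write

$$
m=\rho u,\qquad d=\operatorname{div}u,\qquad \mathbb Du=\tfrac12(\nabla u+\nabla u^{T})-\tfrac13 d\,\mathbb I,\qquad p(\rho)=a\rho^\gamma,\qquad \beta=\tfrac{2\gamma}{\gamma+1},
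$$

$$
\mathbb S=\mu^S(\eta)\mathbb Du+\mu^B(\eta)d\,\mathbb I,\qquad \mathbb C_i=\int_D\psi\,U_i'\,q_i\otimes q_i\,\mathrm dq,\qquad \mathbb T=k\sum_i\mathbb C_i-\big(k(K+1)\eta+\delta\eta^2\big)\mathbb I .
$$

The components of $J=M\nabla_{x,q}(\psi/M)$ are $J^0=\nabla_x\psi$ and $J^i=\nabla_{q_i}\psi+\psi U_i'q_i$ for $1\le i\le K$. The equations are

$$\partial_t\rho+\operatorname{div}m=0,\qquad \partial_t\eta+\operatorname{div}(\eta u-\varepsilon\nabla\eta)=0, \tag{2}$$

$$\partial_tm+\operatorname{div}\big(m\otimes u+p(\rho)\mathbb I-\mathbb S-\mathbb T\big)=\rho f, \tag{3}$$

$$\partial_t\psi+\operatorname{div}_x(\psi u-\varepsilon J^0)+\sum_{i=1}^K\operatorname{div}_{q_i}\Big(\psi(\nabla u)q_i-\frac1{4\lambda}\sum_{j=1}^KA_{ij}J^j\Big)=0. \tag{4}$$

We abbreviate $L^\ell(0,T;X)$ to $L^\ell X$, and the space $C_w([0,T];X)$ of weakly continuous functions to $C_wX$.

**Definition** ([FLS, Definition 1.1]). A *dissipative weak solution* with data $(\rho_0,u_0,\psi_0,\eta_0)$ satisfies the following four conditions.

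(i) We have $0\le\rho\in C_wL^\gamma$, $m\in C_wL^\beta$, $\rho|u|^2\in L^\infty L^1$, and $u\in L^\ell W_0^{1,\ell}$ for some $\ell>1$. Moreover $0\le\psi\in C_wL^1(\Omega\times D)$, $J\in L^1(Q\times D)$, $\eta\in C_wL^2\cap L^2W^{1,2}$ and $\mathbb T\in L^1(Q)$.

(ii) Equations (2)–(4) hold in weak form on $[0,t]$ for every $t\in(0,T]$, including the terms at time $t$ and the initial terms given by $\rho_0,\eta_0,\rho_0u_0,\psi_0$. Test functions are smooth, with compact support in $[0,T]\times\overline\Omega$ for (2), in $[0,T]\times\Omega$ for (3), and in $[0,T]\times\overline\Omega\times D$ for (4).

(iii) For every $b\in C^1([0,\infty))$ with $\sup_{y\ge0}(|b(y)|+|yb'(y)|)<\infty$,

$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)d\quad\text{in }\mathcal D'(Q). \tag{5}$$

(iv) For almost every $t$,

$$E(t)+\int_0^t R\le E_0+\int_{Q_t}m\cdot f. \tag{6}$$

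Here $E_0$ is the energy of the data, and

$$E=\int_\Omega\Big[\tfrac12\rho|u|^2+\frac{a(\rho^\gamma-\rho)}{\gamma-1}+\delta\eta^2+k\int_D\Big(\psi\log\frac\psi M-\psi+M\Big)\Big],$$

$$R=\int_\Omega\Big[\mu^S(\eta)|\mathbb Du|^2+\mu^B(\eta)d^2+2\varepsilon\delta|\nabla\eta|^2+\int_D\Big(\varepsilon k\frac{|J^0|^2}{4\psi}+\frac{kA_0}{4\lambda}\sum_{i=1}^K\frac{|J^i|^2}{4\psi}\Big)\Big].$$

We have written the Fisher information $M|\nabla_{x,q}\sqrt{\psi/M}|^2$ in its usual equivalent form $|J|^2/(4\psi)$, with $0/0=0$. Section 5 shows that $\rho\in C([0,T];L^1)$, so (5) also holds with endpoint terms at $t=0$ and $t=T$.

### 1.2 The theorem

**Theorem.** *Assume (1) and*

$$-\frac43<\omega<\frac{10}3,\qquad \gamma>\max\Big\{\frac32,\ \frac{30}{20+9\omega},\ 1+\frac{3\omega}{10}\Big\}. \tag{7}$$

*Let $(\rho_n,u_n,\psi_n,\eta_n)$ be dissipative weak solutions whose data satisfy $\rho_{0,n}\ge0$, $\psi_{0,n}\ge0$ and*

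- *$\rho_{0,n}\to\rho_0$ in $L^\gamma$, $u_{0,n}\to u_0$ in $L^\ell$ for some $\ell>1$, and $\rho_{0,n}|u_{0,n}|^2\to\rho_0|u_0|^2$ in $L^1$;*
- *$\psi_{0,n}\to\psi_0$ and $\psi_{0,n}\log(\psi_{0,n}/M)\to\psi_0\log(\psi_0/M)$ in $L^1(\Omega\times D)$;*
- *$\eta_{0,n}=\int_D\psi_{0,n}\,\mathrm dq\to\eta_0$ in $L^2$.*

*Then a subsequence converges to a dissipative weak solution $(\rho,u,\psi,\eta)$ with data $(\rho_0,u_0,\psi_0,\eta_0)$. The functions $\rho_n,\psi_n,\eta_n$ converge strongly in $L^1$, and $u_n$ converges weakly in $L^rW^{1,r}_0$ for some $r>1$.*

### 1.3 Previous results

The compactness theory for constant viscosities is due to Lions [L], and for $\gamma>3/2$ to Feireisl [F1] and Feireisl–Novotný–Petzeltová [FNP]. Barrett and Süli [BS] proved existence for (2)–(4) with constant viscosities.

Feireisl, Lu and Süli [FLS, Theorem 1.3] proved stability for $C^1$ viscosities with a growth bound on $(\mu^S)'$, in the range

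$$0\le\omega<\tfrac53,\quad \gamma>\tfrac32,\qquad\text{or}\qquad -\tfrac43<\omega\le0,\quad \gamma>\tfrac{6}{4+3\omega}.$$

This range is strictly contained in (7). Their proof uses:

- a Bogovskiĭ estimate for the pressure;
- a Coifman–Meyer type estimate in fractional Sobolev spaces and the space-time div–curl lemma, following [FN];
- Dubinskiĭ's theorem and compact embeddings of Maxwellian-weighted spaces;
- the density argument of [F1, Sections 6–8], which bounds an oscillation defect measure, renormalizes the limit density, and then compares entropies.

I know of no other proof. Donatelli, Thorsen and Trivisa [DTT] apply this method to a free-boundary problem, with the same range of $\omega$. For constant viscosities and without polymers, recent preprints lower $\gamma$ in three dimensions [HPZ, LZ] and reach $\gamma=1$ in two [Y]. The arguments of [LZ, Y] also use higher integrability of the pressure and renormalization of the limit density.

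### 1.4 What is new

The main contribution is the proof, which makes four simplifications.

1. One flux identity for *bounded* transported quantities (Lemma 2) excludes both oscillation of the density and concentration of the pressure. There is no separate pressure estimate, and the limit momentum equation is never tested.
2. The variable viscosity is handled by the product rule and Egorov's theorem. It is never differentiated or commuted with a singular integral.
3. The entropy of a truncated density is compared with the entropy of *its own weak limit*. The error tends to zero at an explicit rate in the truncation level. This removes the step of renormalizing $\rho$.
4. Compactness of $\psi_n$ follows from mollification and equi-integrability.

As by-products, the viscosities need only be continuous, and the exponents extend to (7). In particular the restriction $\omega<5/3$ can be relaxed, a question raised in [FLS, Remark 4.2]. Like [FLS], we do not address existence.

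Several ideas are inherited. The effective viscous flux argument and the use of $\rho\log\rho$ come from [L]. Density truncations, and control of their oscillations by the monotonicity of $p$, come from [F1]. The Murat–Tartar div–curl structure of the inertial term is used as in [FNP]. Lemma 1 is standard [DL, F2], and the integration by parts in $\mathbb C_i$ is that of [BS]. All of these are proved below in the form needed.

## 2. Classical tools

"Bounded in $L^{1+}$" means bounded in $L^\ell(Q)$ for some $\ell>1$. A prime on an exponent denotes its Hölder conjugate. Functions on $\Omega$ are extended by zero. Constants $C$ do not depend on $n$ or on the truncation level $N$ introduced later.

We use the Sobolev, Rellich, Dunford–Pettis and Vitali theorems, weak lower semicontinuity of convex integrals, and the following facts.

**(A) Arzelà–Ascoli.** Let $1\le\ell<\infty$, and let $F_n\in C_wL^\ell$ take values in a fixed weakly compact set. Suppose that the functions $t\mapsto\int F_n(t)\phi$ are equicontinuous for each $\phi\in C_c^\infty$. Then a subsequence converges in $C_wL^\ell$, that is, weakly and uniformly in $t$.

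**(E) Egorov.** On a finite measure space, suppose that $F_n\to F$ a.e., that $v_n\rightharpoonup v$ in $L^1$, and that $(F_nv_n)$ is equi-integrable. Then $F_nv_n\rightharpoonup Fv$ in $L^1$. Indeed, every weak limit point equals $Fv$ on any set where $F$ is bounded and $F_n\to F$ uniformly, and such sets exhaust the space.

**(CZ) Calderón–Zygmund** [S]. Let $\mathcal A=\nabla\Delta^{-1}$ be convolution with $x/(4\pi|x|^3)$. It is bounded from $L^\ell(\Omega)$ to $W^{1,\ell}(\Omega)$ for $1<\ell<\infty$. We have $\operatorname{div}\mathcal Ag=g$ and $\partial_i\mathcal A_j=\partial_j\mathcal A_i$. The operators $\mathcal A_j$ are antisymmetric, and the $\partial_i\mathcal A_j$ are symmetric. We write $\mathcal A\cdot v=\sum_j\mathcal A_jv_j$.

**(K) Korn.** If $v\in W_0^{1,1}(\Omega)$ and $\mathbb Dv\in L^\ell$ with $1<\ell<\infty$, then $\|v\|_{W_0^{1,\ell}}\le C\|\mathbb Dv\|_\ell$. This follows from (CZ) and the identities $\Delta\operatorname{div}v=\frac32\operatorname{div}\operatorname{div}\mathbb Dv$ and $\Delta v=2\operatorname{div}\mathbb Dv-\frac13\nabla\operatorname{div}v$ on $\mathbb R^3$.

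**(H) Hardy.** For $v\in W_0^{1,\ell}(\Omega)$ with $1<\ell<\infty$, we have $\|v/\operatorname{dist}(\cdot,\partial\Omega)\|_\ell\le C\|\nabla v\|_\ell$.

**(F) Friedrichs' lemma** [DL, Lemma II.1]. Let $v\in L^1W^{1,1}(\mathbb R^3)$ and $w\in L^\infty((0,T)\times\mathbb R^3)$ have bounded support, and let $\kappa_\tau$ be a mollifier in $x$. Then $\operatorname{div}((w*\kappa_\tau)v)-\operatorname{div}(wv)*\kappa_\tau\to0$ in $L^1$ as $\tau\to0$.

## 3. All terms except the pressure

### 3.1 Exponents

Define

$$\frac1r=\frac12+\frac3{20}\max\{-\omega,0\},\qquad \frac1{r^*}=\frac1r-\frac13,\qquad \frac1s=\max\Big\{\frac12+\frac{3\omega}{20},\ \frac\gamma{\gamma+1}\Big\}.$$

By (7), $r,s\in(1,2]$ and

$$r'<\frac{10}3,\qquad \frac1\beta+\frac1{r^*}<1,\qquad s'\ge\gamma+1,\qquad r'<\gamma s. \tag{8}$$

The first inequality says $\omega>-4/3$. The second says $\gamma>\max\{3/2,\,30/(20+9\omega)\}$. The third holds by definition.

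For the fourth, suppose first that $\omega\ge0$. Then $r'=2$ and $\gamma s=\min\{\gamma+1,\,20\gamma/(10+3\omega)\}>2$. If $\omega<0$, then $\gamma s=\gamma+1$, and the second inequality gives $\frac1{r'}>\frac16+\frac1{2\gamma}>\frac1{\gamma+1}$.

### 3.2 Bounds

Write $p_n=p(\rho_n)$, $\mu_n^S=\mu^S(\eta_n)$, and so on. We have $E_{0,n}\to E_0$, mass is conserved, and $|m_n|\le\rho_n+\rho_n|u_n|^2$. So (6) and Gronwall's lemma bound $E_n$ in $L^\infty(0,T)$ and $R_n$ in $L^1(0,T)$. Hence the following sequences are bounded:

$$\rho_n\text{ in }L^\infty L^\gamma,\qquad m_n\text{ in }L^\infty L^\beta,\qquad \eta_n\text{ in }L^\infty L^2\cap L^2W^{1,2}\subset L^{10/3}(Q).$$

By weak continuity, the $L^\infty$-in-time bounds on $\rho_n,m_n,\eta_n$ and on the entropy of $\psi_n$ hold for every $t$.

The functions $\sqrt{\mu_n^S}\,\mathbb Du_n$ and $\sqrt{\mu_n^B}\,d_n$ are bounded in $L^2(Q)$. Using (1), the $L^{10/3}$ bound, Hölder's inequality and (K), we get

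$$\|u_n\|_{L^rW_0^{1,r}}+\|\mu_n^S\mathbb Du_n\|_{L^s(Q)}+\|\mu_n^Bd_n\|_{L^s(Q)}\le C. \tag{9}$$

By (8), $m_n\otimes u_n$ and $\eta_n(|u_n|+|\nabla u_n|)$ are bounded in $L^{1+}$.

Since $M$ is bounded, the entropy bound makes the family $\{\psi_n(t)\}_{n,t}$ equi-integrable on $\Omega\times D$. Write $|J_n|=\psi_n^{1/2}(|J_n|^2/\psi_n)^{1/2}$. Cauchy–Schwarz shows that $(J_n)$ is equi-integrable on $Q\times D$, and that $\int_D|J_n|\,\mathrm dq$ is bounded in $L^{20/13}(Q)$.

For the extra stress, integration by parts gives, for $\chi\in C_c^\infty(D)$,

$$\int_D\chi\,J^i\otimes q_i=\int_D\psi\,\big(\chi\,U_i'\,q_i\otimes q_i-\chi\mathbb I-\nabla_{q_i}\chi\otimes q_i\big). \tag{10}$$

Take products of radial cut-offs $0\le\chi_j\le1$ that equal $1$ on any given compact set for large $j$ and satisfy $|\nabla_{q_i}\chi_j|\le C/\operatorname{dist}(q_i,\partial D_i)\le CU_i'$. Whenever $\psi$, $J$ and $\psi U_i'|q_i|^2$ are integrable over $D$, dominated convergence yields

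$$\mathbb C_i=\eta\,\mathbb I+\int_DJ^i\otimes q_i\,\mathrm dq. \tag{11}$$

This applies to $\psi_n$ for a.e. $(t,x)$, because $\operatorname{tr}\mathbb T_n\in L^1(Q)$. Thus $\mathbb C_{i,n}$ and $\mathbb T_n$ are bounded in $L^{1+}$.

### 3.3 Limits

Test (2)–(4) with time-independent functions. By the bounds above, the resulting time derivatives are bounded in $L^\ell(0,T)$ for some $\ell>1$. For the pressure we use its bound in $L^\infty L^1$. By (A), along a subsequence,

$$\rho_n\to\rho\text{ in }C_wL^\gamma,\qquad m_n\to m\text{ in }C_wL^\beta,\qquad \eta_n\to\eta\text{ in }C_wL^2,\qquad \psi_n\to\psi\text{ in }C_wL^1. \tag{12}$$

We may also assume that $u_n\rightharpoonup u$ in $L^rW_0^{1,r}$, $\nabla\eta_n\rightharpoonup\nabla\eta$ in $L^2$, and $J_n\rightharpoonup J=M\nabla_{x,q}(\psi/M)$ in $L^1$.

**Convective terms.** We use the following observation several times.

**(P)** *Let $1/\ell+1/r^*<1$. Suppose that $F_n$ is bounded in $L^\infty L^\ell$, that $F_n(t)\to F(t)$ in $\mathcal D'(\Omega)$ for a.e. $t$, and that $v_n\rightharpoonup v$ in $L^rW_0^{1,r}$. Then $\int_QF_nv_n\to\int_QFv$.*

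Indeed, $L^\ell$ embeds compactly in $W^{-1,r'}$, so $F_n\to F$ in $L^{r'}W^{-1,r'}$ by dominated convergence.

Apply (P) with $\ell=\beta<\gamma$ and $v_n=\phi u_n$, where $\phi\in C_c^\infty(Q)$. Taking $F_n=\rho_n$ gives $m=\rho u$. Taking $F_n=m_n$ and using the $L^{1+}$ bound gives $m_n\otimes u_n\rightharpoonup m\otimes u$ in $L^1(Q)$.

**The polymer densities.** Let $B\Subset\Omega\times D$. By the formula for $J_n$, the gradients $\nabla_{x,q}\psi_n$ are bounded in $L^1((0,T)\times B)$ for every such $B$. Hence mollifying $\psi_n$ in $(x,q)$ at a small scale $\tau$ changes it by at most $C_B\tau$ in that norm. For fixed $\tau$, the mollifications converge pointwise and boundedly, by (12).

It follows that $\psi_n\to\psi$ in $L^1((0,T)\times B)$, and by equi-integrability in $L^1(Q\times D)$. In particular $\eta=\int_D\psi\,\mathrm dq$. Since $\int_D|\psi_n-\psi|\le\eta_n+\eta$, interpolation gives

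$$|\eta_n-\eta|\le\int_D|\psi_n-\psi|\,\mathrm dq\to0\quad\text{in }L^\ell(Q)\text{ for every }\ell<\tfrac{10}3. \tag{13}$$

As $r'<10/3$, this identifies the limits of $\eta_nu_n$, $\psi_nu_n$ and $\psi_n\nabla u_n$ against bounded test functions. We may assume that $\psi_n\to\psi$ and $\eta_n\to\eta$ a.e.

**The viscous stress.** By continuity, $\mu_n^S\to\mu^S(\eta)$ and $\mu_n^B\to\mu^B(\eta)$ a.e. So (E) gives, weakly in $L^1(Q)$,

$$\mathbb S_n\rightharpoonup\mathbb S,\qquad \sqrt{\mu_n^S}\,\mathbb Du_n\rightharpoonup\sqrt{\mu^S(\eta)}\,\mathbb Du,\qquad \sqrt{\mu_n^B}\,d_n\rightharpoonup\sqrt{\mu^B(\eta)}\,d. \tag{14}$$

**The extra stress.** By Fatou's lemma $\psi U_i'|q_i|^2\in L^1(Q\times D)$, so (11) holds for the limit. For fixed $j$, (10) and (13) give

$$\int_D\chi_jJ_n^i\otimes q_i\to\int_D\chi_jJ^i\otimes q_i\quad\text{in }L^1(Q).$$

By equi-integrability, $\int_{Q\times D}(1-\chi_j)(|J_n|+|J|)\to0$ as $j\to\infty$, uniformly in $n$. Together with (11), (13) and the $L^{1+}$ bound, this proves

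$$\mathbb T_n\to\mathbb T\quad\text{strongly in }L^\ell(Q)\text{ for some }\ell>1. \tag{15}$$

## 4. Bounded transported quantities

**Lemma 1.** *Let $v\in L^rW_0^{1,r}$, $w\in L^\infty(Q)$ and $g\in L^1(Q)$ satisfy $\partial_tw+\operatorname{div}(wv)=g$ in $\mathcal D'(Q)$. Then the equation holds on $(0,T)\times\mathbb R^3$, and $w$ has a representative in $C([0,T];L^1)$. For every $\Phi\in C^1(\mathbb R)$ and every $t$,*

$$\int_\Omega\Phi(w(t))-\int_\Omega\Phi(w(0))=\int_{Q_t}\Big[\Phi'(w)g+\big(\Phi(w)-w\Phi'(w)\big)\operatorname{div}v\Big]. \tag{16}$$

*Proof.* Choose $\theta_j\in C_c^\infty(\Omega)$ with $0\le\theta_j\le1$, $|\nabla\theta_j|\le Cj$, and $\theta_j=1$ where $\operatorname{dist}(x,\partial\Omega)\ge1/j$. By (H), $wv\cdot\nabla\theta_j\to0$ in $L^1(Q)$. Multiplying test functions by $\theta_j$ therefore extends the equation to $\mathbb R^3$.

By (F), $w^\tau=w*\kappa_\tau$ solves $\partial_tw^\tau+\operatorname{div}(w^\tau v)=g^\tau$ with $g^\tau\to g$ in $L^1$. The function $w^\tau$ is smooth in $x$ and belongs to $W^{1,1}$ in $(t,x)$, so the chain rule applies. Applied to $|w^\tau-w^\sigma|$, it gives

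$$\sup_t\|(w^\tau-w^\sigma)(t)\|_1\le T^{-1}\|w^\tau-w^\sigma\|_{L^1L^1}+\|g^\tau-g^\sigma\|_{L^1L^1}.$$

Thus $w^\tau$ converges in $C([0,T];L^1)$. The chain rule also gives (16) for $w^\tau$ and $g^\tau$, with a large ball in place of $\Omega$. Let $\tau\to0$. ∎

We always use this continuous representative. The next lemma applies along any subsequence of our solutions.

**Lemma 2 (flux identity).** *Suppose that $w_n$ is bounded in $L^\infty(Q)$, $g_n$ is bounded in $L^r(Q)$, and*

$$\partial_tw_n+\operatorname{div}(w_nu_n)=g_n\quad\text{in }\mathcal D'(Q).$$

*Then, along a subsequence, $w_n\to z$ in $C_wL^\ell$ for all $\ell<\infty$, $g_n\rightharpoonup g$ in $L^r(Q)$, and $\partial_tz+\operatorname{div}(zu)=g$. Put $\zeta_n=w_n-z$ and $W_n=\mathcal A\zeta_n$. Then $W_n\to0$ uniformly on $Q$, and*

$$p_n\zeta_n-\mathbb S_n:\nabla W_n\to0\quad\text{in }\mathcal D'(Q). \tag{17}$$

*Proof.* The convergence of $w_n$ follows from (A) and the $L^\infty$ bound. The equation for $z$ follows from (P). The map $\mathcal A:L^4(\Omega)\to C(\overline\Omega)$ is compact, so $W_n\to0$ uniformly. For every $1<\ell<\infty$, (CZ) bounds $\nabla W_n$ in $L^\infty L^\ell$, so $\nabla W_n\rightharpoonup0$ in $L^\ell(Q)$.

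By Lemma 1 both transport equations hold on $\mathbb R^3$. Subtracting them and applying $\mathcal A$ gives

$$\partial_tW_n=\mathcal A(g_n-g)-\nabla\mathcal A\cdot\big(\zeta_nu_n+z(u_n-u)\big)\in L^rL^{r^*}. \tag{18}$$

Let $\phi\in C_c^\infty(Q)$, and test the $n$-th momentum equation with $\phi W_n$. This is justified by mollification. The momentum pairs with (18) by (8), the pressure pairs with the bounded function $\operatorname{div}(\phi W_n)$, and the other fluxes lie in $L^\ell(Q)$ for some $\ell>1$.

Every term in which $W_n$ is not differentiated tends to zero, because its coefficient is bounded in $L^1(Q)$. By (15), $\int_Q\phi\,\mathbb T_n:\nabla W_n\to0$ as well. Setting $v_n=\phi m_n$, we are left with

$$\int_Q\phi\,(p_n\zeta_n-\mathbb S_n:\nabla W_n)=-I_n+o(1),\qquad I_n=\int_Q\big[v_n\cdot\partial_tW_n+u_n\cdot(v_n\cdot\nabla)W_n\big].$$

Let $h_n=\mathcal A\cdot v_n$. By (12) and (CZ), $h_n(t)$ converges weakly in $W^{1,\beta}(\Omega)$ for every $t$, with a uniform bound. Insert (18) and move the operators onto $v_n$:

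$$I_n=-\int_Qh_n(g_n-g)-\int_Qz\nabla h_n\cdot(u_n-u)+\int_Qu_n\cdot B_n,\qquad B_n=(v_n\cdot\nabla)W_n-\zeta_n\nabla h_n.$$

By (8), $W^{1,\beta}$ embeds compactly in $L^{r'}$. So $h_n$ converges strongly in $L^{r'}(Q)$, and the first integral tends to zero. The second tends to zero by (P).

For the third, drop the index $n$ and sum over $i$. Since $\Delta h=\operatorname{div}v$, $\operatorname{div}W=\zeta$ and $\partial_iW_j=\partial_jW_i$, we have

$$B_j=\partial_i\big[(v_i-\partial_ih)W_j-W_i\,\partial_jh\big]+\partial_j\big[W_i\,\partial_ih\big].$$

For $v\in C_c^\infty(\Omega)$ this is the product rule, and it extends to $v\in L^\beta$ by density. The brackets tend to zero in $L^\beta(\Omega)$, so $B_n(t)\to0$ in $\mathcal D'(\Omega)$ for every $t$. Also $B_n$ is bounded in $L^\infty L^\ell$ for every $\ell<\beta$. Taking $\ell$ close to $\beta$, (P) shows that the third integral tends to zero. ∎

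**Corollary 3.** *The sequence $(p_n)$ is equi-integrable on compact subsets of $Q$.*

*Proof.* Suppose not. Then there are $0\le\phi\in C_c^\infty(Q)$, a subsequence, and levels $N_n\to\infty$ such that

$$\int_{\{\rho_n\ge2N_n\}}\phi\,p_n\ge c>0.$$

Take a smooth $\theta$ with $0\le\theta\le1$, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. By (5), $w_n=\theta(\rho_n/N_n)$ satisfies the hypotheses of Lemma 2, with $|g_n|\le C|d_n|$. Chebyshev's inequality gives $w_n\to0$ in $L^{s'}(Q)$, so $z=0$. Then (17), (9) and (CZ) give

$$\int_Q\phi\,p_nw_n\le C_\phi\|w_n\|_{L^{s'}(Q)}+o(1)\to0,$$

a contradiction. ∎

## 5. Strong convergence of the density

**Proposition 4.** *Along a subsequence, $\rho_n(t)\to\rho(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$.*

*Proof.* For an integer $N\ge2$, put

$$b_N(y)=\min\{\max\{y,1/N\},N\},\qquad w_n=b_N(\rho_n).$$

Then

$$\sup_{n,t}\|\rho_n(t)-w_n(t)\|_1\le C(N^{-1}+N^{1-\gamma}). \tag{19}$$

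Apply (5) to $C^1$ functions that equal $1/N$ at $0$ and whose derivatives are nonnegative and increase pointwise to $\mathbf 1_{(1/N,N)}$. Dominated convergence gives

$$\partial_tw_n+\operatorname{div}(w_nu_n)=g_n,\qquad g_n=w_nd_n\,\mathbf 1_{\{\rho_n\le1/N\}\cup\{\rho_n\ge N\}}.$$

We first identify the initial value. For fixed $n$, Lemma 1 gives each $b_N(\rho_n)$ a representative in $C([0,T];L^1)$. By (19), these converge uniformly as $N\to\infty$ to a representative of $\rho_n$, which must be the weakly continuous one. Hence $\rho_n$ and $w_n$ themselves lie in $C([0,T];L^1)$, and $w_n(0)=b_N(\rho_{0,n})$.

Choose a diagonal subsequence so that, for every $N$, Lemma 2 holds and $\zeta_nd_n$ has a weak limit $G$ in $L^r(Q)$. Now fix $N$. We have $1/N\le z\le N$, and $w_n(0)\to z(0)=b_N(\rho_0)$ strongly in $L^1$.

Where $\rho_n\ne w_n$, the numbers $\rho_n-w_n$ and $\zeta_n=w_n-z$ do not have opposite signs. Also $x^\gamma-y^\gamma\ge x^{\gamma-1}(x-y)$ for $x\ge y\ge0$. Therefore

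$$\big(p_n-p(z)\big)\zeta_n\ \ge\ \big(p(w_n)-p(z)\big)\zeta_n\ \ge\ aH_n,\qquad H_n:=\max\{w_n,z\}^{\gamma-1}\zeta_n^2.$$

Since $p(z)\zeta_n\rightharpoonup0$, (17) gives, for $0\le\phi\in C_c^\infty(Q)$,

$$0\le a\int_Q\phi H_n\le\int_Q\phi\,\mathbb S_n:\nabla W_n+o(1). \tag{20}$$

We use (20) once for a sign and once for a size.

**Step 1: $G\ge0$.** By the product rule, first for smooth velocities and then by density,

$$\mathbb Du_n:\nabla W_n-\tfrac23\zeta_nd_n=\operatorname{div}\big((W_n\cdot\nabla)u_n-d_nW_n\big).$$

The right side tends to zero in distributions, and the left side is bounded in $L^{1+}$. So $\mathbb Du_n:\nabla W_n\rightharpoonup\frac23G$ in $L^1(Q)$.

By (9), both $\mu_n^S\,\mathbb Du_n:\nabla W_n$ and $\mu_n^B\zeta_nd_n$ are bounded in $L^{1+}$. Applying (E) to each gives

$$\mathbb S_n:\nabla W_n\rightharpoonup\nu G,\qquad \nu=\tfrac23\mu^S(\eta)+\mu^B(\eta)>0.$$

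By (20), $G\ge0$ a.e.

**Step 2: the oscillation at the top level is small.** Let $X=\limsup_n\int_QH_n$. For fixed $N$ the $H_n$ are uniformly bounded. So $X<\infty$, and we may let $\phi\uparrow1$ after letting $n\to\infty$ in (20).

We have $|\zeta_n|\le N$, $|\zeta_n|^{\gamma+1}\le H_n$ and $s'\ge\gamma+1$. Hence (20), (9) and (CZ) give

$$X\le C\limsup_n\|\zeta_n\|_{L^{s'}(Q)}\le C\big(N^{s'-\gamma-1}X\big)^{1/s'},\qquad\text{so}\qquad X\le CN^{\gamma+1-\gamma s}.$$

Put $y_n=(N-z)\mathbf 1_{\{\rho_n\ge N\}}$. Then $0\le y_n\le N$ and $N^{\gamma-1}y_n^2\le H_n$. Since $r'\ge2$, we get $y_n^{r'}\le N^{r'-\gamma-1}H_n$. Therefore

$$\limsup_n\|y_n\|_{L^{r'}(Q)}\le CN^{1-\gamma s/r'}. \tag{21}$$

The exponent is negative by (8).

**Step 3: comparison of entropies.** Choose $\Phi\in C^1(\mathbb R)$ with $\Phi(w)=w\log w-w$ on $[1/N,N]$. On that interval $\Phi'(w)=\log w$ and $\Phi(w)-w\Phi'(w)=-w$.

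Apply (16) to $w_n$ and to $z$, and subtract. The difference of the initial terms tends to zero. So do $\int_{Q_t}(g_n-g)\log z$ and $\int_{Q_t}z(d_n-d)$. Hence, for every $t$,

$$\int_\Omega\big[\Phi(w_n)-\Phi(z)\big](t)=\int_{Q_t}g_n\log\frac{w_n}z-\int_{Q_t}\zeta_nd_n+o(1). \tag{22}$$

The last integral tends to $\int_{Q_t}G\ge0$.

To bound the first integral on the right, note that $|w_n\log(w_n/z)|\le2N^{-1}\log N$ where $\rho_n\le1/N$. Where $\rho_n\ge N$, convexity of $z\mapsto\log(N/z)$ on $[1/N,N]$ gives

$$0\le N\log\frac Nz\le2N\log N\,\frac{N-z}{N-1/N}\le3(N-z)\log N.$$

Thus $|g_n\log(w_n/z)|\le3(N^{-1}+y_n)|d_n|\log N$ throughout $Q$.

On the left of (22) we use

$$\Phi(w)-\Phi(z)-(w-z)\log z=w\log\frac wz-w+z\ge(\sqrt w-\sqrt z)^2,$$

which follows from $\log x\le x-1$ with $x=\sqrt{z/w}$. Since $\zeta_n(t)\rightharpoonup0$, we conclude from (22), (21) and (9) that

$$\limsup_n\big\|\sqrt{w_n(t)}-\sqrt{z(t)}\big\|_2^2\le C\epsilon_N,\qquad \epsilon_N=\big(N^{-1}+N^{1-\gamma s/r'}\big)\log N.$$

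The $L^1$ norms of $w_n(t)$ and $z(t)$ are bounded independently of $N$. So Cauchy–Schwarz gives $\limsup_n\|w_n(t)-z(t)\|_1\le C\sqrt{\epsilon_N}$. By weak lower semicontinuity, the bound (19) also holds for $\rho(t)-z(t)$. Hence

$$\limsup_n\|\rho_n(t)-\rho(t)\|_1\le C\big(\sqrt{\epsilon_N}+N^{-1}+N^{1-\gamma}\big).$$

Let $N\to\infty$. ∎

*Remark.* In Step 2 it matters that we estimate $\mathbb S_n$ as a whole. For $\omega>0$, the direct transcription of [F1] divides the flux identity by $\nu$ and then removes this weight by Hölder's inequality. That requires $\nu\in L^{2/(\gamma-1)}(Q)$, which follows from $\eta\in L^{10/3}(Q)$ only when $\omega\le\frac53(\gamma-1)$. Step 2 has no such restriction.

## 6. Proof of the theorem

By Proposition 4 and dominated convergence, $\rho_n\to\rho$ in $L^1(Q)$, and a.e. along a subsequence. Corollary 3 and Vitali's theorem give $p_n\to p(\rho)$ in $L^1_{\rm loc}(Q)$. Since $p_n$ is bounded in $L^\infty L^1$, this convergence holds in $L^1((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$. We now check the definition.

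**Weak formulations (ii).** The pressure has just been identified, and Section 3.3 identifies all the other space-time integrals. The terms at time $t$ converge for every $t$ by (12). The initial terms converge by hypothesis. In particular, $\rho_{0,n}u_{0,n}\to\rho_0u_0$ in $L^1$, because this sequence converges in measure and is bounded in $L^\beta$.

**Renormalization (iii).** The functions $b(\rho_n)$ and $\rho_nb'(\rho_n)$ converge boundedly a.e. to $b(\rho)$ and $\rho b'(\rho)$, while $u_n$ and $d_n$ converge weakly in $L^r(Q)$. So (5) passes to the limit.

**Energy inequality (iv).** Multiply (6) by $0\le\theta\in C_c^\infty(0,T)$ and integrate in time. The right side converges. Writing $\rho|u|^2=|m|^2/\rho$, the left side is a sum of integrals of convex, lower semicontinuous functions, bounded below, of

$$(\rho_n,m_n),\qquad \eta_n,\qquad \nabla\eta_n,\qquad (\psi_n,J_n),\qquad \sqrt{\mu_n^S}\,\mathbb Du_n,\qquad \sqrt{\mu_n^B}\,d_n.$$

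By Section 3.3, and in particular (14), these converge weakly in $L^1$ to the corresponding quantities for the limit. Lower semicontinuity gives the integrated inequality for the limit. Since $\theta$ is arbitrary, (6) holds for a.e. $t$.

**Regularity (i).** The bound $\rho|u|^2\in L^\infty L^1$ follows from (6). Nonnegativity is preserved by weak limits, and the remaining properties were obtained in Section 3.3.

Thus $(\rho,u,\psi,\eta)$ is a dissipative weak solution with data $(\rho_0,u_0,\psi_0,\eta_0)$. ∎
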